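\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\pn}{\mathfrak{p}_n}
\newcommand{\Pn}{\mathfrak{P}_n}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Sb}{\mathbf{S}}

\title{Long runs under point conditioning. A short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Broniatowski and Caron approximated the density of the first $k$ steps of a random walk, given its value at time $n$, by a product of adaptively tilted densities. This paper gives a short and self-contained proof of their theorem. It rests on one Fourier estimate and an induction on a weighted Hellinger affinity. The same argument shows that the squared Hellinger distance between the two densities is $O\big(k/(n(n-k))\big)$. This removes the logarithmic factor from the original rate, as well as the restriction to moderate and large deviations.
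\end{abstract}

\section{Introduction and notation}

\subsection{Context and scope}

Let $\X_1,\dots,\X_n$ be independent copies of a light-tailed real random variable $\X$ with density $p$, and let $\Sb_1^n:=\X_1+\dots+\X_n$. The subject of this paper is the density of the run $\X_1^k:=(\X_1,\dots,\X_k)$ given $\Sb_1^n=na$. Both $a=a_n$ and $k=k_n$ may vary with $n$, and the only constraint on the length of the run is
\begin{equation}\label{K}
\lim_{n\to\infty}(n-k)=\infty .
\end{equation}

By the Gibbs conditional principle, a short run is close to an independent sample from the exponential tilt of $p$ with mean $a$. Zabell \cite{Zabell} gave rates for a single summand. Diaconis and Freedman \cite{DF} showed that the variation distance to the product law has order $k/n$, so that independence is lost on long runs. Broniatowski and Caron \cite[Theorem 1]{BC10} proved that long runs can still be approximated, with a vanishing relative error on typical paths, if the tilt is updated after every step. The journal version \cite{BC14} includes the central limit zone and obtains convergence in variation, without a rate. Caron \cite{Caron} treats random vectors.

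The only proof known to me is that of \cite{BC10}, which the two later papers follow. It writes the density as a product of $k$ transition densities and applies Edgeworth expansions of order five to each of them. The remainders are summed along the path by means of conditional moment estimates, a maximal inequality, a bound on the largest summand and a law of large numbers for exchangeable arrays. The difficulty is that the $i$-th factor contains terms of order $1/(n-i)$. Their total is not small, so they must be computed and shown to cancel.

The proof below computes none of these terms. If two probability densities differ by a relative error of order $1/(n-i)$, then their Hellinger affinity is $1-O((n-i)^{-2})$, and these losses add up to $O(1/(n-k))$. It is therefore enough to know that the exact and the approximating transitions both lie within $O(1/(n-i))$ of the same tilted density. A quadratic weight inside the affinity keeps the tilt in a compact set, so that no pathwise estimate is needed.

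The tools are classical. Multiplying affinities is Kakutani's idea \cite{Kakutani}; for dependent sequences see Kabanov, Liptser and Shiryaev \cite{KLS} and Liese \cite{Liese}. The estimate for one transition is of the type found in \cite{Zabell,DF}, and it is proved by the usual Fourier method for local limit theorems \cite[Chapters XV and XVI]{Feller}. State-dependent tilting of light-tailed sums was analysed by Blanchet, Leder and Glynn \cite{BLG}, and Lyapunov weights are a standard device in importance sampling \cite{BL}. The contribution here is their combination in inequality \eqref{onestep} below. No result of these works is assumed.

\subsection{Notation and hypotheses}\label{hyp}

The assumptions on $\X$ are those of \cite{BC10}, except that $\X$ need not be standardized. First, $\Phi(t):=Ee^{t\X}$ is finite near $0$. On the interior $T$ of its domain put
\[
m:=(\log\Phi)',\qquad s^2:=m',\qquad \mu_3:=m''.
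\]
Then $m$ is a smooth increasing bijection from $T$ onto an open interval $J$. For $b=m(t)\in J$, the tilted density
\[
\pi^b(y):=e^{ty}p(y)/\Phi(t)
\]
has mean $b$ and variance $s^2(t)$.

Second, the characteristic function of $\X$ belongs to $L^r$ for some $r\ge1$, which we may take to be an integer. Hence for $N\ge r$ the sum $\Sb_1^N$ has a bounded continuous density $p_N$. When the summands have density $\pi^b$, the centered sum $\Sb_1^N-Nb$ has density
\begin{equation}\label{q}
q_N^b(x)=e^{t(x+Nb)}\,p_N(x+Nb)/\Phi(t)^N .
\end{equation}

The levels $a=a_n$ stay in a compact interval $K_0\subset J$. This covers both regimes of \cite{BC10}, namely $a$ fixed and $a_n\to E\X$, and it is the sense in which $(a_n)$ is bounded.\footnote{If $a_n$ may approach an endpoint of $J$, the conditional density need not exist. For instance, let $1-\X$ be uniform on $\bigcup_{j\ge1}[1/j!,\,2/j!]$. Then $p_n(na_n)=0$ whenever $n(1-a_n)$ lies between $2n/(2n+1)!$ and $1/(2n)!$.} Fix $\eta>0$ such that the closed $\eta$-neighborhood $K$ of $K_0$ is contained in $J$. By continuity, the quantities $t$, $s^2(t)$, $1/s^2(t)$, $\mu_3(t)$ and $\int y^4\pi^b(y)\,dy$ are bounded for $b=m(t)\in K$. The positive constants $c$, $C$ and $N_0$ depend only on $p$, $K_0$ and $\eta$, and may change from line to line.

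Given $y_1^i=(y_1,\dots,y_i)$, the remaining summands must have average
\[
m_i:=\frac{na-y_1-\dots-y_i}{n-i},\qquad m_0=a .
\]
Let $\Pn$ be the law of the sample given $\Sb_1^n=na$. Under $\Pn$, for $i\le n-r$, the density of $\X_1^i$ is
\begin{equation}\label{pn}
\pn(y_1^i)=p(y_1)\cdots p(y_i)\,\frac{p_{n-i}\big((n-i)m_i\big)}{p_n(na)} .
\end{equation}
The denominator is positive for $n\ge N_0$, by \eqref{q} and Lemma \ref{flat}. Finally, $\mathfrak n(\mu,\tau,\cdot)$ is the normal density with mean $\mu$ and variance $\tau$.

\bigskip

Section 2 proves the approximation, first on paths drawn from the conditional law and then on paths drawn from its proxy. Section 3 deduces the case of conditioning on the mean of a function of the summands. The Fourier estimate, Lemma \ref{flat}, is proved in the Appendix.

\section{Random walks conditioned on their sum}

Let $\epsilon_n$ be a positive sequence such that
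\begin{equation}
\lim_{n\to\infty}\epsilon_n\sqrt{n-k}=\infty. \tag{E1}
\end{equation}
The two further conditions of \cite{BC10}, namely $\epsilon_n(\log n)^2\to0$ and, for standardized $\X$, $a^2/(\epsilon_n(\log n)^2)\to\infty$, will not be needed.

\subsection{Approximation of the density of the runs}

We recall the scheme of \cite{BC10}. Its first factor is $g_0:=\pi^a$. For $1\le i\le k-1$, let $t_i$ solve $m(t_i)=m_i$, write $s_i^2:=s^2(t_i)$ and $\mu_3^i:=\mu_3(t_i)$, and put
\begin{equation}\label{gi}
g_i(y_{i+1}\mid y_1^i):=C_i\,p(y_{i+1})\,\mathfrak n(a+\alpha\beta,\alpha,y_{i+1}),
\end{equation}
where $C_i$ normalizes $g_i$ and
\[
\alpha:=s_i^2(n-i-1),\qquad \beta:=t_i+\frac{\mu_3^i}{2s_i^{\nu}(n-i-1)} .
\]
The exponent is $\nu=2$ in the definition given in Section 2 of \cite{BC10}, and $\nu=4$ in the proof and in Section 3 of that paper. Both values are allowed here. If $m_i\notin J$ then $t_i$ does not exist and we set $g_i:=p$; any other density would serve equally well in this section. Define
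\[
g_a(y_1^j):=\prod_{i=0}^{j-1}g_i(y_{i+1}\mid y_1^i),\qquad j\le k,
\]
and let $G_a$ be the law on $\mathbb R^k$ with density $g_a$.

\begin{theorem}\label{main}
(i) For all $a\in K_0$ and $1\le k\le n-N_0$,
\begin{equation}\label{hell}
\int_{\mathbb R^k}\big(\sqrt{\pn}-\sqrt{g_a}\big)^2\le\frac{Ck}{n(n-k)} .
\end{equation}
(ii) Assume \eqref{K} and (E1), and let $Y_1^k$ have law $\Pn$. Then
\[
\pn(Y_1^k)=g_a(Y_1^k)\big(1+o_{\Pn}(\epsilon_n)\big).
\]
A fortiori the relative error is $o_{\Pn}(\epsilon_n(\log n)^2)$, which is Theorem 1 of \cite{BC10}.
\end{theorem}

\begin{proof}
In the first two steps we fix $0\le i<k$ and a past $y_1^i$ with $|m_i-a|<\eta$. We write
\[
N:=n-i-1\ge N_0,\qquad b:=m_i\in K,\qquad y:=y_{i+1}.
\]

\medskip
\noindent\emph{Step 1. Both transitions are close to $\pi^b$.}
By \eqref{pn} we have $\pn(y_1^{i+1})=\pn(y_1^i)\,\pn(y\mid y_1^i)$, where
\[
\pn(y\mid y_1^i):=\frac{p(y)\,p_N\big((N+1)b-y\big)}{p_{N+1}\big((N+1)b\big)}
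\]
is a probability density in $y$. Its denominator is positive by Lemma \ref{flat}. Using \eqref{q}, and expanding the square in \eqref{gi}, we find that up to factors not depending on $y$,
\[
\pn(y\mid y_1^i)\propto\pi^b(y)\,\frac{q_N^b(b-y)}{q_N^b(0)},
\qquad
g_i(y\mid y_1^i)\propto\pi^b(y)\exp\Big(-\frac{(y-\gamma_i)^2}{2s_i^2N}\Big).
\]
Here $\gamma_i:=a+\alpha(\beta-t_i)=a+\frac12\mu_3^is_i^{2-\nu}$ is bounded. For $i=0$ the exponential is replaced by $1$.

Each transition is thus proportional to $\pi^bw$, for a function $w\ge0$ with
\[
|w(y)-1|\le C(1+y^2)/N .
\]
For the first one this is Lemma \ref{flat}. For the second it follows from $0\le1-e^{-x}\le x$ for $x\ge0$. Integrating gives $|\int\pi^bw-1|\le C/N$, which is at most $1/2$ if $N_0$ is large. So the bound survives normalization:
\begin{equation}\label{close}
\begin{gathered}
\pn(\cdot\mid y_1^i)=\pi^bu,\qquad g_i(\cdot\mid y_1^i)=\pi^bv,\\
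|u(y)-1|,\ |v(y)-1|\ \le\ \Delta(y):=C(1+y^2)/N .
\end{gathered}
\end{equation}

\medskip
\noindent\emph{Step 2. One step costs $O(N^{-2})$.}
Let $\omega:=\pi^b\sqrt{uv}$ be the geometric mean of the two transitions. Since $|\sqrt x-1|\le|x-1|$, we have $|\sqrt u-\sqrt v|\le2\Delta$. Since $\sqrt{uv}$ lies between $u$ and $v$, we have $|\sqrt{uv}-1|\le\Delta$. Now both transitions integrate to $1$, and $\pi^b$ has mean $b$ and a bounded fourth moment. Hence
\begin{align*}
\int\omega\,dy&=1-\frac12\int(\sqrt u-\sqrt v)^2\,\pi^b\,dy\ \ge\ 1-\frac C{N^2},\\
\Big|\int(y-b)\,\omega\,dy\Big|&\le\int|y-b|\,\Delta\,\pi^b\,dy\ \le\ \frac CN,\\
\int(y-b)^2\,\omega\,dy&\le\int(y-b)^2(1+\Delta)\,\pi^b\,dy\ \le\ C .
\end{align*}
Introduce the weight
\[
V(x):=\max\big(0,\ 1-(x-a)^2/\eta^2\big).
\]
Because $m_{i+1}=b-(y-b)/N$ and $|b-a|<\eta$,
\[
V(m_{i+1})\ \ge\ V(b)+\frac{2(b-a)(y-b)}{\eta^2N}-\frac{(y-b)^2}{\eta^2N^2}.
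\]
Integrating against $\omega$ and using the three bounds above, we get
\begin{equation}\label{onestep}
\int V(m_{i+1})\sqrt{\pn(y\mid y_1^i)\,g_i(y\mid y_1^i)}\;dy\ \ge\ V(m_i)-\frac C{(n-i-1)^2}.
\end{equation}

\medskip
\noindent\emph{Step 3. Induction.}
Put $\rho_0:=V(a)=1$ and
\[
\rho_i:=\int_{\mathbb R^i}V(m_i)\sqrt{\pn(y_1^i)\,g_a(y_1^i)}\;dy_1^i,\qquad 1\le i\le k .
\]
The integrand of $\rho_{i+1}$ is nonnegative, so we may discard the pasts with $|m_i-a|\ge\eta$. These contribute nothing to $\rho_i$. On the other pasts, integrate in $y_{i+1}$ and apply \eqref{onestep}. As $\int\sqrt{\pn g_a}\le1$, this gives
\[
\rho_{i+1}\ge\rho_i-C(n-i-1)^{-2}.
\]
Since $V\le1$ and $N^{-2}\le2\big(\frac1N-\frac1{N+1}\big)$, it follows that
\[
\int_{\mathbb R^k}\sqrt{\pn g_a}\ \ge\ \rho_k\ \ge\ 1-C\sum_{N=n-k}^{n-1}\frac1{N^2}\ \ge\ 1-\frac{2Ck}{n(n-k)} .
\]
The left side of \eqref{hell} equals $2-2\int\sqrt{\pn g_a}$, so (i) is proved.

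\medskip
\noindent\emph{Step 4. The relative error.}
For $0<\delta\le1$ let
\[
B_\delta:=\{y_1^k:\ |\pn(y_1^k)-g_a(y_1^k)|>\delta\,g_a(y_1^k)\}.
\]
On $B_\delta$ the smaller of the two densities is at most $(1+\delta)^{-1}$ times the larger. As $1-(1+\delta)^{-1/2}\ge\delta/4$, on this set we have
\[
\big(\sqrt{\pn}-\sqrt{g_a}\big)^2\ge\frac{\delta^2}{16}\max(\pn,g_a).
\]
Therefore (i) yields
\begin{equation}\label{tail}
\max\big(\Pn(B_\delta),\,G_a(B_\delta)\big)\le\frac{Ck}{\delta^2\,n(n-k)}\le\frac C{\delta^2(n-k)} .
\end{equation}
For any fixed $\theta>0$ take $\delta=\min(1,\theta\epsilon_n)$. The right side tends to $0$ by \eqref{K} and (E1), which proves (ii).
\end{proof}

\begin{remark}
By the Cauchy--Schwarz inequality, \eqref{hell} gives the variation bound
\[
\int_{\mathbb R^k}|\pn-g_a|\le C\sqrt{\frac k{n(n-k)}}\,.
\]
\end{remark}

\begin{remark}\label{plain}
The form of $g_i$ enters only through \eqref{close}, and $v=1$ satisfies that bound. Theorem \ref{main} therefore also holds for the plain adaptive tilt $\prod_{i<k}\pi^{m_i}(y_{i+1})$. The Gaussian factor and the skewness correction in \eqref{gi} may improve the approximation, but they are not needed at this rate.
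\end{remark}

\subsection{Sampling under the approximation}

In simulation the path is drawn from $G_a$. The corresponding statement, Theorem 6 of \cite{BC10}, requires no further argument.

\begin{theorem}\label{sampling}
Assume \eqref{K} and (E1), and let $Y_1^k$ have law $G_a$. Then
\[
\pn(Y_1^k)=g_a(Y_1^k)\big(1+o_{G_a}(\epsilon_n)\big).
\]
\end{theorem}

\begin{proof}
Inequality \eqref{tail} bounds $G_a(B_\delta)$ as well as $\Pn(B_\delta)$.
\end{proof}

\section{Random walks conditioned by the mean of a function of their summands}

Let $f$ be a real measurable function. Suppose that $\mathbf Z:=f(\X)$ has a density $p_f$, and that $\mathbf Z$ and the levels $a$ satisfy the hypotheses of Section \ref{hyp}. Nothing is now required of $\X$ beyond its density $p$. Let $\mathfrak P_n^f$ be the law of $\X_1^k$ given $f(\X_1)+\dots+f(\X_n)=na$, and let $\pn^f$ be its density. The level $a$ is written $\sigma a+\mu$ in \cite{BC10}.

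Compute $m_i$, $t_i$, $\alpha$ and $\beta$ from the law of $\mathbf Z$ and the values $f(y_1),\dots,f(y_i)$. Define probability densities by
\[
h_0(y)\propto e^{t_0f(y)}p(y),\qquad
h_i(y\mid y_1^i)\propto p(y)\,\mathfrak n\big(a+\alpha\beta,\alpha,f(y)\big),
\]
with $h_i:=p$ when $t_i$ does not exist. Let $h_a$ be the product of $h_0,\dots,h_{k-1}$, and let $H_a$ be the associated law. The next result contains Theorem 7 of \cite{BC10}.

\begin{theorem}
The bound \eqref{hell} holds for the pair $(\pn^f,h_a)$. Under \eqref{K} and (E1),
\[
\pn^f(Y_1^k)=h_a(Y_1^k)\big(1+o(\epsilon_n)\big)
\]
in probability, whether $Y_1^k$ has law $\mathfrak P_n^f$ or $H_a$.
\end{theorem}

\begin{proof}
Write the two densities of Section 2, built for $\mathbf Z$, as $F(z_1^k)\prod_jp_f(z_j)$ and $\widetilde F(z_1^k)\prod_jp_f(z_j)$, with $F$ and $\widetilde F$ read off from \eqref{pn} and \eqref{gi}. The normalizing constants of $h_i$ and $g_i$ agree, because $f$ maps the law of $\X$ to that of $\mathbf Z$. Hence, with $z_j=f(y_j)$,
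\[
\pn^f(y_1^k)=F(z_1^k)\prod_jp(y_j),\qquad h_a(y_1^k)=\widetilde F(z_1^k)\prod_jp(y_j).
\]
For both pairs of densities, the integral in \eqref{hell} is the expectation of $(F^{1/2}-\widetilde F^{1/2})^2$ at $k$ independent copies of $\mathbf Z$. Theorem \ref{main}(i) for $\mathbf Z$ thus gives the first claim. Step 4 applies to any pair of densities and gives the second.
\end{proof}

\section{Conclusion}

The approximation of long runs follows from a crude bound on a single transition, once errors are measured in Hellinger distance. The proof also says how long a run may be. By \eqref{tail}, the relative error is at most $\delta$ with probability at least $1-\theta$ as soon as $n-k\ge\max\big(N_0,\,C/(\theta\delta^2)\big)$. The number of final steps that must be left out therefore does not grow with $n$.

\appendix

\section{A lemma pertaining to the density of a tilted sum}

\begin{lemma}\label{flat}
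For $b\in K$ and $N\ge N_0$ we have $q_N^b(0)>0$ and
\[
\left|\frac{q_N^b(x)}{q_N^b(0)}-1\right|\le\frac{C(1+x^2)}N\qquad\text{for all }x\in\mathbb R .
\]
\end{lemma}

\begin{proof}
Let $b=m(t)\in K$, $s^2=s^2(t)$ and $\psi(z):=\int e^{\mathrm iz(y-b)}\pi^b(y)\,dy$. We first check that, for some integer $\ell$ and uniformly in $b\in K$,
\begin{equation}\label{psi}
|\psi(z)|\le e^{-c\min(z^2,1)},\qquad\int|\psi(z)|^\ell\,dz\le C .
\end{equation}

Let $\bar p$ be the density of $\X$ conditioned on a fixed bounded interval of positive probability, and let $\bar\varphi$ be its characteristic function. Since $t$ and $\Phi(t)$ are bounded, $\pi^b\ge c\,\bar p$. Hence $1-|\psi|\ge c\,(1-|\bar\varphi|)$. The continuous function $1-|\bar\varphi(z)|$ is positive for $z\ne0$, is equivalent to a positive multiple of $z^2$ at $0$, and tends to $1$ at infinity. It is therefore at least $c\min(z^2,1)$, which gives the first bound.

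For the second bound, choose $\lambda\in(1,2]$ such that $\lambda\,m^{-1}(K)\subset T$. By \eqref{q},
\[
\int(q_r^b)^\lambda\,dx\le(\sup p_r)^{\lambda-1}\,\frac{\Phi(\lambda t)^r}{\Phi(t)^{\lambda r}}\le C .
\]
The Hausdorff--Young inequality states that the Fourier transform is bounded from $L^\lambda$ to $L^{\lambda'}$, where $\lambda'=\lambda/(\lambda-1)$. The transform of $q_r^b$ is $\psi^r$, so any integer $\ell\ge r\lambda'$ will do.

Now compare $\psi$ with $\chi(z):=e^{-s^2z^2/2}$, which also satisfies \eqref{psi} after adjusting the constants. The two underlying laws have the same mean and variance and bounded third absolute moments, so $|\psi(z)-\chi(z)|\le C|z|^3$. We also have $|\psi^N-\chi^N|\le N|\psi-\chi|\max(|\psi|,\chi)^{N-1}$. Thus for $N\ge\ell$, the difference $D:=\psi^N-\chi^N$ satisfies
\[
|D(z)|\le CN|z|^3e^{-cNz^2}\quad(|z|\le1),\qquad\int_{|z|>1}|D(z)|\,dz\le Ce^{-cN}.
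\]
By Fourier inversion, for every $x$,
\[
q_N^b(x)=\mathfrak n(0,Ns^2,x)+R(x),\qquad R(x):=\frac1{2\pi}\int e^{-\mathrm izx}D(z)\,dz .
\]
The bounds on $D$, together with $|e^{-\mathrm izx}-1|\le\min(|zx|,2)$, give
\begin{align*}
|R(0)|&\le C\int N|z|^3e^{-cNz^2}dz+Ce^{-cN}\le\frac CN,\\
|R(x)-R(0)|&\le C|x|\int Nz^4e^{-cNz^2}dz+Ce^{-cN}\le\frac{C(1+|x|)}{N^{3/2}} .
\end{align*}
The normal term equals $(2\pi Ns^2)^{-1/2}$ at $0$, and its value at $x$ differs from this by at most $Cx^2N^{-3/2}$. Consequently, for $N\ge N_0$,
\[
q_N^b(0)\ge cN^{-1/2},\qquad|q_N^b(x)-q_N^b(0)|\le C(1+x^2)N^{-3/2}.
\]
Dividing the second bound by the first proves the lemma.
\end{proof}

\end{document}
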